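# A local Faber–Krahn inequality and optimal eigenvalue bounds through a generalized inradius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Laptev and Suragan bounded the lowest Robin, polyharmonic and Heisenberg eigenvalues from below in terms of the largest fraction Ψ of a ball of radius $r$ that the domain occupies. For Ψ below a threshold we find the best possible bound exactly, for both the Robin and the polyharmonic problem: the Faber–Krahn inequality holds, with no error term, when volume is replaced by local volume. For all three operators we also determine the best possible bound up to constants, for every Ψ and uniformly in the Robin parameter. On the Heisenberg group $\mathbb H^N$ it vanishes like $(1-\Psi)^{(2N-1)/(2N+1)}$. For the planar Dirichlet Laplacian we find the sharp constant as Ψ → 1.

## 1. Introduction

### Setting

Let $d\ge2$ and let $\Omega\subset\mathbb R^d$ be open and nonempty. Put
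$$\Psi_r=\sup_{x\in\Omega}\frac{|\Omega\cap B_r(x)|}{|B_r|},$$
and let $\Psi_r^*\ge\Psi_r$ be the same supremum over all $x\in\mathbb R^d$. All functions are real valued.

For $0<\sigma<\infty$ and $\Omega$ with uniformly Lipschitz boundary, let
$$\lambda_\sigma(\Omega)=\inf_{0\ne u\in H^1(\Omega)}\frac{\int_\Omega|\nabla u|^2+\sigma\int_{\partial\Omega}u^2}{\int_\Omega u^2}.$$
For arbitrary open $\Omega$, let $\lambda^{(m)}(\Omega)$ be the infimum of $\|\nabla^mu\|_2^2/\|u\|_2^2$ over $H_0^m(\Omega)$. Put $\lambda_\infty=\lambda^{(1)}$ and $\Lambda_\sigma(s)=\lambda_\sigma(B_s)$.

The Heisenberg group $\mathbb H^N=\mathbb R^{2N}\times\mathbb R$ has the product $(z,t)\circ(z',t')=(z+z',t+t'+\frac12z\cdot Jz')$, where $J$ is the standard symplectic matrix. The horizontal gradient is $Zu(p)=\nabla_z\,u(p\circ(z,0))|_{z=0}$. For open $\Omega\subset\mathbb H^N$, let $\lambda^H(\Omega)$ be the infimum of $\|Zu\|_2^2/\|u\|_2^2$ over $C_c^1(\Omega)$, and put
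$$\tilde\Psi_r=\sup_{p\in\Omega}\frac{|\{z:|z|<r,\ p\circ(z,0)\in\Omega\}|}{|\{z:|z|<r\}|}.$$

### Known results

Lieb [Li] proved
$$\lambda_\infty(\Omega)\ge\Lambda_\infty(1)\,r^{-2}\big((\Psi_r^*)^{-2/d}-1\big).\tag{1.1}$$
Using Hardy inequalities, Frank, Laptev and Suragan [FLS] stated the bounds
$$\lambda_\sigma\ge\frac{d\sigma^2(1-\Psi_r)}{(1+2\sigma r)^2},\qquad
\lambda^{(m)}\ge c_{m,d}C_{m,d}\frac{1-\Psi_r}{r^{2m}},\qquad
\lambda^H\ge\frac{(N+1)^{1+1/N}}2\,\frac{1-\tilde\Psi_r}{r^2}.\tag{1.2}$$
Here
$$C_{m,d}=4^{-m}(2m-1)!!\,d(d+2)\cdots(d+2m-2),\qquad c_{m,d}=\Big(1+\frac d{2m}\Big)^{2m/d}\frac{d+2m}d.$$
They also proved $\lambda^{(m)}\ge C_{m,d}r^{-2m}(\Psi_r^{-2m/d}-1)$ and a Heisenberg analogue. They asked whether the rates as $\Psi_r\to0$ and $\Psi_r\to1$ are optimal, and remarked that they did not see how to adapt Lieb's proof to Robin conditions.

Batbold [Ba] showed that the constant in the first bound of (1.2) fails in high dimensions, and gave a corrected bound. He also computed the exact minimum of the Hardy weights at a given volume fraction. This removes the term $-1$ from the polyharmonic bound when $\Psi_r\le2m/(d+2m)$, with the same constant $C_{m,d}$. His fixed-radius bounds still vanish linearly in $1-\Psi_r$, and the Robin Hardy weight is $O(\sigma^2)$ as $\sigma\to0$. He also has bounds that use the whole function $r\mapsto\Psi_r$. Here, as in [FLS], one radius is given.

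For the Dirichlet Laplacian in $d\ge3$, the capacitary estimate of Maz'ya and Shubin [MS] yields a lower bound of order $(1-\Psi_r^*)^{1-2/d}$. See [Ma, BB, BBP] for related results.

### New results

By scaling, the best possible bounds are described by
$$F_\sigma(\psi)=\inf\{\lambda_\sigma(\Omega):\Psi_1\le\psi\},\qquad0<\psi<1,$$
and by the analogous functions $F^{(m)}$ and $F^H$. For example, $\lambda_\sigma(\Omega)\ge r^{-2}F_{\sigma r}(\Psi_r)$.

Let $K_{m,d}>0$ be the infimum of $\lambda^{(m)}$ over bounded open sets of volume $|B_1|$.

**Theorem 1 (local Faber–Krahn inequality).**

(a) Let $0<\sigma\le\infty$. If $\Psi_r\le(80d)^{-d}$, then
$$\lambda_\sigma(\Omega)\ge\Lambda_\sigma\big(r\Psi_r^{1/d}\big).$$

(b) There is $\psi_{m,d}>0$ such that $\Psi_r\le\psi_{m,d}$ implies
$$\lambda^{(m)}(\Omega)\ge K_{m,d}\,r^{-2m}\Psi_r^{-2m/d}.$$

Every set of volume $\psi|B_1|$ has $\Psi_1\le\psi$. So neither bound can be improved, and below the thresholds
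$$F_\sigma(\psi)=\Lambda_\sigma(\psi^{1/d}),\qquad F^{(m)}(\psi)=K_{m,d}\,\psi^{-2m/d}.$$
For $\sigma=\infty$, part (a) removes the $-1$ from Lieb's bound (1.1) and uses only centres in $\Omega$. For $m=2$ and $d=2,3$, the constant $K_{2,d}$ is the eigenvalue of the ball [Na, AB]. In the plane, $K_{2,2}\approx104.4$ replaces $C_{2,2}=1.5$.

To describe all values of $\psi$, put
$$g_m(\varepsilon)=\begin{cases}\varepsilon^{1-2m/d},&d>2m,\\ 1/\log(e/\varepsilon),&d=2m,\\ 1,&d<2m.\end{cases}$$

**Theorem 2 (sharp order).** For all $0<\psi<1$ and $0<\sigma\le\infty$, with constants depending only on $d$, $m$, $N$,
$$\begin{aligned}
\text{(a)}\quad&F_\sigma(\psi)\asymp\min\big\{\sigma\,\psi^{-1/d}(1-\psi)^{1-1/d},\ \psi^{-2/d}g_1(1-\psi)\big\},\\
\text{(b)}\quad&F^{(m)}(\psi)\asymp\psi^{-2m/d}\,g_m(1-\psi),\\
\text{(c)}\quad&F^H(\psi)\asymp\psi^{-1/N}(1-\psi)^{\frac{2N-1}{2N+1}}.
\end{aligned}$$

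This answers the question of [FLS]. Their blow-up rates are optimal, but linear vanishing is optimal for none of the three operators. The correct Robin bound is linear in small $\sigma$, not quadratic. The exponent in (c) is $1-2/n$ for the topological dimension $n=2N+1$, rather than for the homogeneous dimension $2N+2$.

Part (b) uses classical ideas [Ma, MS] and is included for completeness. The new parts are (a) for finite $\sigma$, and (c).

**Theorem 3 (sharp constant in the plane).** For $d=2$,
$$\lim_{\varepsilon\to0}F_\infty(1-\varepsilon)\log\frac1\varepsilon=\frac{8\pi}{3\sqrt3}.$$

We also give explicit bounds with no restriction on $\Psi_r$.

**Proposition 4.** For all $r>0$ and $0<\sigma<\infty$,
$$\begin{aligned}
\text{(i)}\quad&\lambda_\sigma(\Omega)\ge\Lambda_\sigma\big(r(\Psi^*_r)^{1/d}\big)-\Lambda_\sigma(r),\\
\text{(ii)}\quad&\lambda_\sigma(\Omega)\ge\frac{2(d+2)\,\sigma}{r(\sqrt{d+2}+\sigma r)}\,(1-\Psi_r),\\
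\text{(iii)}\quad&\lambda^{(m)}(\Omega)\ge\frac{(m!)^2(d+2)(d+4)\cdots(d+2m)}{(2m-1)!!}\,\frac{1-\Psi_r}{r^{2m}},\\
\text{(iv)}\quad&\lambda^H(\Omega)\ge4(N+1)\,\frac{1-\tilde\Psi_r}{r^2}.
\end{aligned}$$

Part (i) is the Robin version of (1.1). The constants in (iii) and (iv) exceed those in (1.2) by factors of at least $\pi m/e$ (by Wallis' inequality) and $4$, respectively. The corresponding fixed-radius bounds of [Ba] follow from the linear ones at a smaller radius, so they improve by the same factors.

We do not claim that the thresholds in Theorem 1 are optimal. Theorem 2(a) shows that some threshold is needed in Theorem 1(a).

## 2. A relaxed Robin energy

Fix $\sigma<\infty$ and write $\Lambda=\Lambda_\sigma$. For $t\ge0$ let
$$\ell(t)=\max_{0\le\phi\le\sigma}(\phi t-\phi^2),\qquad\text{so that}\quad\ell'(t)=\min\{t/2,\sigma\}.$$
The function $\ell$ is convex, strictly increasing and $\sigma$-Lipschitz. It satisfies $\sigma t-\sigma^2\le\ell(t)\le t^2/4$. The function $t\mapsto\ell(\sqrt t)$ is concave and vanishes at $0$, so it is subadditive.

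Put $L(p)=\ell(|p|)$ for $p\in\mathbb R^d$. Then $\nabla L(p)$ is the projection of $p/2$ onto $\overline{B_\sigma}$, so
$$|\nabla L(p+q)-\nabla L(p)|\le\min\{|q|/2,2\sigma\}\le2\ell'(2|q|).$$
Integrating along a segment gives
$$L(p+q)\le L(p)+\nabla L(p)\cdot q+\ell(2|q|).\tag{2.1}$$

Let $\mathcal A(\Omega)$ be the set of nonnegative Lipschitz functions with compact support in $\Omega$. For any open $\Omega$ define
$$I[w]=\int_{\{w>0\}}w\,L(\nabla w/w),\qquad\gamma(\Omega)=\inf\Big\{I[w]:w\in\mathcal A(\Omega),\ \int w=1\Big\}.$$
The integrand equals $\max_{|X|\le\sigma}(X\cdot\nabla w-|X|^2w)$, so $I$ is convex and 1-homogeneous. Unlike $\lambda_\sigma$, the quantity $\gamma$ is monotone under inclusion. It scales in the same way as $\lambda_\sigma$.

**Lemma 5.** We have $\gamma(\Omega)\le\lambda_\infty(\Omega)$. If $\partial\Omega$ is uniformly Lipschitz, then $\gamma(\Omega)\le\lambda_\sigma(\Omega)$.

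*Proof.* The first claim follows from $I[u^2]\le\int|\nabla u|^2$.

For the second, by density it suffices to consider trial functions $u\in C_c^\infty(\mathbb R^d)$. Take a finite smooth partition of unity $\zeta_0,\zeta_1,\dots$ near $\overline\Omega\cap\operatorname{supp}u$ with $\operatorname{supp}\zeta_0\subset\Omega$. For $i\ge1$ we may arrange that $\Omega=\{G_i>0\}$ near $\operatorname{supp}\zeta_i$, where $G_i=x_d-f_i(x')$ in suitable orthonormal coordinates and $f_i$ is Lipschitz. Put
$$\eta_\delta=\zeta_0+\sum_{i\ge1}\zeta_i\min\{1,(G_i/\delta-1)_+\}.$$
Then $\eta_\delta u^2\in\mathcal A(\Omega)$. Since $\ell(s+t)\le s^2/4+\sigma t$,
$$I[\eta_\delta u^2]\le\int_\Omega|\nabla u|^2+\sigma\int_\Omega u^2|\nabla\eta_\delta|.$$
Let $\delta\to0$. On $\Omega\cap\operatorname{supp}u$ we have $\eta_\delta\to1$, and the sum of the terms of $\nabla\eta_\delta$ containing some $\nabla\zeta_i$ tends boundedly to $0$. The surface element is $|\nabla G_i|\,dx'$. Hence $\limsup\int_\Omega u^2|\nabla\eta_\delta|\le\int_{\partial\Omega}u^2$. ∎

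The next lemma is a form of the level-set argument of Bossel [Bo] and Daners [Da].

**Lemma 6.** Let $D$ be open, and suppose that the relative perimeter satisfies $P(E;D)\ge\mathcal P(|E|)$ for all $E\subset D$ with $|E|\le V$. Let $f:[0,V]\to[0,\sigma]$ be nondecreasing, with
$$f(v)\mathcal P(v)-\int_0^vf^2\ge\lambda v\qquad(0\le v\le V).$$
If $w\in\mathcal A(\mathbb R^d)$ and $|D\cap\{w>0\}|\le V$, then $\int_{D\cap\{w>0\}}wL(\nabla w/w)\ge\lambda\int_Dw$.

*Proof.* Let $M(t)=|D\cap\{w>t\}|$ and $\phi=f(M(w))$. Then $wL(\nabla w/w)\ge\phi|\nabla w|-\phi^2w$. By the coarea formula,
$$\int_D\phi|\nabla w|\ge\int_0^\infty f(M(t))\,\mathcal P(M(t))\,dt.$$
The decreasing rearrangement $w^*$ of $w|_D$ satisfies $M(w^*(y))\le y$. Hence
$$\int_D\phi^2w=\int_0^\infty\!\int_0^{M(t)}f\big(M(w^*(y))\big)^2\,dy\,dt\le\int_0^\infty\!\int_0^{M(t)}f(y)^2\,dy\,dt.$$
Subtract, and use $\int_0^\infty M=\int_Dw$. ∎

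**Lemma 7.**

(a) If $w\in\mathcal A(\mathbb R^d)$ and $|\{w>0\}|\le|B_s|$, then $I[w]\ge\Lambda(s)\int w$.

(b) $\Lambda$ is continuous, and $\Lambda(s)-\Lambda(1)\ge\ell\big(d(s^{-1}-1)\big)$ for $0<s<1$.

*Proof.* (a) Let $k^2=\Lambda(s)$, and let $j_n$ be the positive zeros of the Bessel function $J_{d/2-1}$. The positive radial eigenfunction of $B_s$ is $U(t)=\prod_n(1-k^2t^2/j_n^2)$. So
$$\varphi(t)=-\frac{U'(t)}{U(t)}=\sum_n\frac{2k^2t}{j_n^2-k^2t^2}$$
increases from $0$ to $\sigma$ on $[0,s]$. Also $\operatorname{div}(\varphi(|x|)\,x/|x|)=\Lambda(s)+\varphi^2$, which gives
$$\varphi(t)|\partial B_t|-\int_{B_t}\varphi^2=\Lambda(s)|B_t|.$$
Apply Lemma 6 with $D=\mathbb R^d$, $f(|B_t|)=\varphi(t)$, and the isoperimetric inequality.

(b) Rescaling to the unit ball shows that $s\Lambda(s)$ is nonincreasing and $s^2\Lambda(s)$ is nondecreasing. This gives continuity, and also $\Lambda(1)\le s\Lambda(s)$.

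For $0\le\phi\le\sigma$, the divergence theorem applied to $u^2\phi x/s$ gives
$$\frac{d\phi}s\int_{B_s}u^2\le\sigma\int_{\partial B_s}u^2+\int_{B_s}\big(|\nabla u|^2+\phi^2u^2\big).$$
Thus $\Lambda(s)\ge\ell(d/s)$. By convexity of $\ell$,
$$\Lambda(s)-\Lambda(1)\ge(1-s)\ell(d/s)\ge\ell\big(d(1-s)/s\big).\qquad∎$$

## 3. Proof of Theorem 1

Given $\Omega$, put $\nu(E)=|\Omega\cap E|/|B_1|$. For a bounded open set $U$ put $U^h=\{x:\operatorname{dist}(x,U^c)\ge h\}$.

Suppose the eigenvalue of $\Omega$ is at most that of the unit ball. Then the ground state decays quickly across any region where $\nu$ is small. On the other hand, if it is very small near a sphere, then the Faber–Krahn inequality forces $\nu$ to be almost $1$ inside that sphere. This leaves even less volume outside, and the argument repeats.

This is an iteration of De Giorgi type, related to the removal of tails in spectral shape optimization [MP]. We state it abstractly.

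### 3.1. The iteration

Let $v_0=1/2$ and $v_j=e^{-jd}$ for $j\ge1$.

**Lemma 8.** Let $\Omega$ be bounded and open. Let $\mu\ne0$ be a finite, absolutely continuous measure concentrated on $\Omega$. Let $h_j,k_j>0$ and $0<\theta_j\le1$, with
$$S:=2\sup_jh_j+\sum_{j\ge0}(h_j+k_j)<\infty.$$
Suppose that for all $j\ge0$ and all bounded open $U$:

- **(A)** if $\nu(U)\le v_j$, then $\mu(U^{h_j})\le e^{-3d}\theta_j\,\mu(U)$;
- **(B)** if $\nu(U)\le1-v_{j+1}$, then $\mu(U\setminus U^{k_j})\ge\theta_j\,\mu(U^{k_j})$.

Then $\nu(B_R(x))\ge1$ for some $x\in\overline\Omega$, where $R=19S/17$.

*Proof.* Let $a=2S/17$, so that $R=a+S$. Choose the origin at a point of $\overline\Omega$ that maximizes the continuous function $x\mapsto\mu(B_a(x))$ on $\overline\Omega$.

A maximal $a$-separated subset of $\Omega\cap B_R$ has at most $(1+2R/a)^d=20^d$ points, and the balls of radius $a$ around them cover $\Omega\cap B_R$. Since $20<e^3$,
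$$e^{-3d}\mu(B_R)<\mu(B_a).\tag{3.1}$$

Suppose that $\nu(B_R)<1$. Put $s_0=a+h_0$ and $s_{j+1}=s_j+h_j+k_j$, and note that $s_{j+1}+h_j\le R$. We show by induction that
$$\nu(B_{s_j})>1-v_j.$$
Letting $j\to\infty$ then gives a contradiction.

If the claim failed for $j=0$, then (A) with $U=B_{s_0}$ would contradict (3.1).

Assume the claim for $j$. The annulus $A=\{s_j<|x|<R\}$ then has $\nu(A)\le v_j$. Let $U=B_{s_{j+1}}$. We have $U\setminus U^{k_j}\subset A^{h_j}$ and $B_a\subset U^{k_j}$. By (A) and (3.1),
$$\mu(U\setminus U^{k_j})\le e^{-3d}\theta_j\,\mu(B_R)<\theta_j\,\mu(U^{k_j}).$$
By (B), $\nu(U)>1-v_{j+1}$. ∎

### 3.2. The Robin and Dirichlet Laplacians

For $0<v<1$ put
$$\kappa(v)=\tfrac d4\big(v^{-1/d}-1\big)\ \ge\ \tfrac14\log\tfrac1v\ \ge\ \tfrac14(1-v).$$
The conclusion of the next lemma does not involve $\sigma$. This is why the threshold in Theorem 1(a) is uniform.

**Lemma 9.** Let $\Omega$ be bounded and open, with $\gamma(\Omega)\le\Lambda(1)$. There is an absolutely continuous probability measure $\mu$ on $\Omega$ such that
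$$\sinh^2\!\big(\kappa(v)h\big)\,\mu(U^h)\le\mu(U\setminus U^h)\tag{3.2}$$
for all $h>0$ and all bounded open $U$ with $\nu(U)\le v<1$.

*Proof.* Let $w_n$ be a minimizing sequence for $\gamma=\gamma(\Omega)$, with $\int w_n=1$. Since $\ell(t)\ge\sigma t-\sigma^2$, it is bounded in $W^{1,1}(\mathbb R^d)$. A subsequence therefore converges in $L^1$. Let $\mu$ have the limit as its density.

Let $\chi\ge0$ be Lipschitz and vanish outside $U$. Put $G=\chi^2\ell(4|\nabla\chi|/\chi)$ where $\chi>0$, and $G=0$ elsewhere. Then $G\le4|\nabla\chi|^2$, so $G$ is bounded.

Let $\eta=\delta\chi^2$, with $\delta>0$ so small that $\eta\le1/2$. Apply (2.1) with $q=\nabla\eta/\eta$ and with $q=-\nabla\eta/(1-\eta)$. The linear terms cancel, and for every $p$ we get
$$\eta L\Big(p+\frac{\nabla\eta}\eta\Big)+(1-\eta)L\Big(p-\frac{\nabla\eta}{1-\eta}\Big)\le L(p)+\delta G+2|\nabla\eta|^2.$$
On $\{\eta=0\}$ we have $\nabla\eta=0$ a.e., and the first term is read as $0$. Take $p=\nabla w_n/w_n$, multiply by $w_n$ and integrate:
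$$\delta I[\chi^2w_n]+I[(1-\eta)w_n]\le I[w_n]+\delta\int Gw_n+C_\chi\delta^2.$$
By Lemma 7(a), $I[\chi^2w_n]\ge\Lambda(v^{1/d})\int\chi^2w_n$. By the definition of $\gamma$, $I[(1-\eta)w_n]\ge\gamma\big(1-\delta\int\chi^2w_n\big)$. Let $n\to\infty$, divide by $\delta$, and let $\delta\to0$. This gives
$$\big(\Lambda(v^{1/d})-\gamma\big)\int\chi^2\,d\mu\le\int G\,d\mu.$$

Write $\|\cdot\|$ for the norm of $L^2(\mu)$, and suppose $\|\chi\|>0$. By Lemma 7(b), the left side is at least $\ell(4\kappa(v))\|\chi\|^2$. By Jensen's inequality for $\ell(\sqrt{\cdot}\,)$, the right side is at most $\ell(4\|\nabla\chi\|/\|\chi\|)\,\|\chi\|^2$. Since $\ell$ is strictly increasing,
$$\kappa(v)\|\chi\|\le\|\nabla\chi\|.$$
This also holds trivially when $\|\chi\|=0$.

Finally take $\chi=\sinh\big(\kappa\min\{h,\operatorname{dist}(\cdot,U^c)\}\big)$, where $\kappa=\kappa(v)$. Almost everywhere, $|\nabla\chi|^2-\kappa^2\chi^2$ vanishes outside $U$, is at most $\kappa^2$ on $U\setminus U^h$, and equals $-\kappa^2\sinh^2(\kappa h)$ on $U^h$. This gives (3.2). ∎

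*Proof of Theorem 1(a).* Let $\rho=r\Psi_r^{1/d}$, so that $r\ge80d\rho$. We prove $\gamma(\Omega)\ge\Lambda_\sigma(\rho)$ for every open $\Omega$ and every finite $\sigma$. By Lemma 5 this proves the theorem for finite $\sigma$. The case $\sigma=\infty$ follows because $\Lambda_\sigma(\rho)\to\Lambda_\infty(\rho)$ as $\sigma\to\infty$.

Suppose that $\gamma(\Omega)<\Lambda(\rho)$. Passing to a subset, we may assume that $\Omega$ is bounded. Choose $\rho'\in(\rho,\frac{80}{79}\rho)$ with $\gamma(\Omega)\le\Lambda(\rho')$. Rescale, changing $\sigma$ accordingly, so that $\rho'=1$. Then
$$\nu(B_{79d}(x))<1\quad\text{for all }x\in\overline\Omega.\tag{3.3}$$

Take $\mu$ from Lemma 9, and set
$$k_j=4e^{-j},\qquad\theta_j=e^{-2j}v_{j+1}^2,\qquad h_0=18d,\qquad h_j=24\cdot2^{-j}\quad(j\ge1).$$

Condition (B) follows from (3.2), because $\kappa(1-v_{j+1})k_j\ge e^{-j}v_{j+1}$.

For (A) we first check that $\kappa(v_j)h_j\ge(3+\frac32j)d$. For $j=0$ this holds because $\kappa(1/2)\ge\frac14\log2>\frac16$. For $j\ge1$ it reads $4\cdot2^{-j}(e^j-1)\ge j+2$. This is true for $j=1$. At each further step the left side grows by a factor of at least $e/2>4/3$, and the right side by a factor of at most $4/3$.

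If $\nu(U)\le v_j$, then (3.2) now gives
$$\mu(U^{h_j})\le\frac{\mu(U)}{\cosh^2(\kappa(v_j)h_j)}\le4e^{-(6+3j)d}\mu(U)\le e^{-3d}\theta_j\,\mu(U).$$
The last step uses $d\ge2$. So (A) holds.

Finally $S\le54d+31\le70d$, so $19S/17<79d$. Lemma 8 contradicts (3.3). ∎

### 3.3. Polyharmonic operators

*Proof of Theorem 1(b).* Constants here depend only on $m$ and $d$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R^d)$.

Let $\Omega$ be bounded, with $\lambda:=\lambda^{(m)}(\Omega)\le K_{m,d}$. Let $u$ be a first eigenfunction, extended by zero, and put $d\mu=\sum_{k<m}|\nabla^ku|^2dx$. We claim that
$$c\,h^{2m}\big(v^{-2/d}-1\big)\,\mu(U^h)\le\mu(U\setminus U^h)\qquad\text{if }0<h\le1\text{ and }\nu(U)\le v<1.\tag{3.4}$$

Take $\chi\in C_c^\infty(U)$ with $\chi=1$ near $U^h$ and $|\nabla^k\chi|\le C_kh^{-k}$. Let $f=\chi u\in H^m_0(\Omega\cap U)$. By the definition of $K_{m,d}$,
$$K_{m,d}\|f\|^2\le v^{2m/d}\|\nabla^mf\|^2.$$
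Together with $\|\nabla^kf\|\le\|\nabla^mf\|^{k/m}\|f\|^{1-k/m}$, this gives
$$\mu(U^h)\le Cv^{2/d}\|\nabla^mf\|^2.$$
Together with the eigenvalue equation tested against $\chi^2u$, it gives
$$(1-v^{2/d})\|\nabla^mf\|^2\le\|\nabla^mf\|^2-\lambda\|f\|^2=\|\nabla^m(\chi u)\|^2-\langle\nabla^mu,\nabla^m(\chi^2u)\rangle.$$

Expand the right side by Leibniz's rule into terms $\int b\,\partial^\alpha u\,\partial^\beta u$. The terms with $|\alpha|+|\beta|\ge2m-1$ cancel. In a remaining term with $|\alpha|=m$ we have $|\beta|\le m-2$, and we integrate by parts once. After this only derivatives of $u$ of order less than $m$ occur. All coefficients are supported in $U\setminus U^h$ and bounded by $Ch^{-2m}$. So the right side is at most $Ch^{-2m}\mu(U\setminus U^h)$, and (3.4) follows.

By (3.4), condition (B) holds with $k_j=2^{-j}$ and $\theta_j=c'\,2^{-2mj}v_{j+1}$, for some $0<c'\le1$.

For (A), put $t_j=v_j^{1/(md)}$. If $\nu(U)\le v_j$, then (3.4) gives $\mu(U^{t_j})\le(1+c'')^{-1}\mu(U)$, with $c''>0$ independent of $j$. Apply this to the open sets $\{\operatorname{dist}(\cdot,U^c)>it_j\}$ for $0\le i<n$. We get
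$$\mu(U^{nt_j})\le(1+c'')^{-n}\mu(U).$$
So (A) holds with $h_j=n_jt_j$ for suitable integers $n_j\le C(j+1)$, and these $h_j$ are summable.

Lemma 8 now gives $R=R(m,d)$ such that $\nu(B_R(x))\ge1$ for some $x\in\overline\Omega$. The truncation and rescaling used for part (a) yield the theorem with $\psi_{m,d}=(2R)^{-d}$. ∎

## 4. Proof of Proposition 4

**(i)** We follow Lieb's averaging argument. By Lemma 5 and the convexity of $I$, for each $\delta>0$ there is an even $\eta\in\mathcal A(B_r)$ with $\int\eta=1$ and $I[\eta]\le\Lambda(r)+\delta$.

Let $w\in\mathcal A(\Omega)$ with $\int w=1$, and put $p=\nabla w/w$ and $q=\nabla\eta/\eta$. By the concavity and subadditivity of $\ell(\sqrt{\cdot}\,)$,
$$\tfrac12L(p+q)+\tfrac12L(p-q)\le L(p)+L(q).$$
Since $q$ is odd,
$$\int I[w\,\eta(\cdot-y)]\,dy=\iint w(x)\eta(y)L\big(p(x)+q(y)\big)\,dx\,dy\le I[w]+I[\eta].$$
By Lemma 7(a), the left side is at least $\Lambda(r(\Psi_r^*)^{1/d})$. Take the infimum over $w$, let $\delta\to0$, and use Lemma 5.

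The other three parts average over translations, in the spirit of Coulhon and Saloff-Coste [CS].

**(ii)** Let $b=r/\sqrt{d+2}$ and $\phi(t)=(\sigma^{-1}+b(1-t))^{-1}$. On $[0,1]$ we have $0<\phi\le\sigma$ and $\phi'=b\phi^2$.

For $w\in\mathcal A(\Omega)$ put $W(t)=w(x+tz)$. If $W(1)=0$, then
$$\phi(0)W(0)=-\int_0^1(\phi W'+b\phi^2W)\,dt\le b\int_0^1W\,\ell\Big(\frac{|W'|}{bW}\Big)dt.$$
If $W(0)=0$, the same bound holds for $\phi(0)W(1)$. Integrating in $x$ gives
$$\phi(0)\int w(x)\big(1_{\Omega^c}(x+z)+1_{\Omega^c}(x-z)\big)dx\le b\int w\,\ell\Big(\frac{|z\cdot\nabla w|}{bw}\Big).$$
Average over $z\in B_r$. The left side becomes at least $2\phi(0)(1-\Psi_r)\int w$. The mean of $|z\cdot\xi|^2$ is $b^2|\xi|^2$, so by Jensen's inequality the right side becomes at most $bI[w]$. Lemma 5 gives (ii).

**(iii)** Let $u\in C_c^\infty(\Omega)$. If $x+z\notin\Omega$, Taylor's formula gives
$$|u(x)|\le\int_0^1\frac{t^{m-1}}{(m-1)!}\,\big|(z\cdot\nabla)^mu(x+tz)\big|\,dt.$$
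By Minkowski's inequality,
$$(m!)^2\int u(x)^2\,1_{\Omega^c}(x+z)\,dx\le\|(z\cdot\nabla)^mu\|_2^2.$$
Average over $z\in B_r$ and use Plancherel's theorem. The mean of $|z\cdot\xi|^{2m}$ is
$$\frac{(2m-1)!!}{(d+2)(d+4)\cdots(d+2m)}\,r^{2m}|\xi|^{2m},$$
which gives (iii).

**(iv)** Let $u\in C^1_c(\Omega)$. By the right invariance of Lebesgue measure,
$$\int u(p)^2\sum_\pm1_{\Omega^c}\big(p\circ(\pm z,0)\big)\,dp\le\int|u(p\circ(z,0))-u(p)|^2dp\le\int|z\cdot Zu|^2.$$
Averaging over $|z|<r$ gives $2(1-\tilde\Psi_r)\|u\|_2^2\le\frac{r^2}{2N+2}\|Zu\|_2^2$. ∎

## 5. Proof of Theorem 2

Write $\varepsilon=1-\psi$.

### 5.1. Reduction to small ε

Suppose $\varepsilon\ge\varepsilon_0$, for a fixed $\varepsilon_0>0$. For $s\le1$ we have $\Psi_s\le s^{-d}\Psi_1$. So at the radius $s=\min\{1,(2\psi)^{1/d}\}$ we have $1-\Psi_s\ge\min\{\varepsilon_0,\frac12\}$. Proposition 4(ii) and (iii) at this radius give the lower bounds in (a) and (b).

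The ball of radius $\psi^{1/d}$ gives the upper bounds. For (a), use $\Lambda_\sigma(t)\le\min\{d\sigma/t,\Lambda_\infty(1)t^{-2}\}$.

For (c), argue in the same way with $2N$ in place of $d$. Use Proposition 4(iv) for the lower bound, and the set $\{|z|<\psi^{1/(2N)},\ |t|<\psi^{1/N}\}$ for the upper bound.

From now on $\varepsilon$ is small.

### 5.2. Euclidean lower bounds

If $\Psi_1\le1-\varepsilon$, then every open cube $Q$ of side $4$ satisfies
$$|Q\setminus\Omega|\ge\varepsilon|B_1|.\tag{5.1}$$
Indeed, the concentric unit ball either misses $\Omega$ or contains a point $x\in\Omega$, and in the second case $B_1(x)\subset Q$.

*Part (a).* The relative isoperimetric inequality in $Q$ holds with $\mathcal P(v)=c_0v(|Q|-v)^{1-1/d}$. Let $V=|Q|-\varepsilon|B_1|$ and $f(v)=A(|Q|-v)^{-1+1/d}$. Since $f$ is increasing,
$$\frac1v\int_0^vf^2\le\frac1V\int_0^Vf^2\le\frac{CA^2}{g_1(\varepsilon)}\qquad(0<v\le V).$$
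Choose $A=c\min\{\sigma\varepsilon^{1-1/d},g_1(\varepsilon)\}$ with $c=c(d)$ small. Then $f\le\sigma$ on $[0,V]$, and Lemma 6 applies with $D=Q$ and $\lambda=c_0A/2$. Summing over a tiling by cubes gives $\gamma(\Omega)\ge c_0A/2$. Lemma 5 finishes the proof, including the case $\sigma=\infty$.

*Part (b).* Let $Q$ be a cube of side $4k$. Polynomials $P$ of degree less than $m$ satisfy $\|\nabla P\|_{L^\infty(Q)}\le Ck^{-1}\|P\|_{L^\infty(Q)}$. So we can fix $k=k(m,d)$ such that each of them satisfies $|P|\ge\frac12\|P\|_{L^\infty(Q)}$ on some subcube of side $4$.

Given $u\in C_c^\infty(\Omega)$, Poincaré's inequality provides such a $P$ with $\|u-P\|_{H^m(Q)}\le C\|\nabla^mu\|_{L^2(Q)}$. By (5.1) and Sobolev's inequality,
$$\tfrac12(\varepsilon|B_1|)^{1/q}\|P\|_{L^\infty(Q)}\le\|u-P\|_{L^q(Q)}\le S_q\|\nabla^mu\|_{L^2(Q)}.$$
Take $q=2d/(d-2m)$ if $d>2m$, and $q=\infty$ if $d<2m$. If $d=2m$, take $q=2+\log(1/\varepsilon)$ and use the classical bound $S_q\le C\sqrt q$. In each case
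$$g_m(\varepsilon)\int_Qu^2\le C\int_Q|\nabla^mu|^2.$$
Now sum over a tiling.

### 5.3. Euclidean upper bounds

Remove from $\mathbb R^d$ the closed balls of radius $a=\varepsilon^{1/d}$ centred on the lattice $d^{-1/2}\mathbb Z^d$. Every unit ball contains one of these holes, so $\Psi_1\le1-\varepsilon$.

Multiplying a periodic trial function by a slowly varying cutoff bounds the eigenvalue by the Rayleigh quotient over one cell. Fix a smooth $\vartheta$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$. In the cell centred at $0$ we use the following functions.

- The constant function gives $\lambda_\sigma\le C\sigma a^{d-1}$.
- If $d>2m$, the function $\vartheta(|x|/2a)$ gives $\lambda^{(m)}\le Ca^{d-2m}$.
- If $d=2m$, take $\vartheta\big(4\log(|x|/a)/\log(1/a)\big)$. Its derivatives of order $m$ are bounded by $C|x|^{-m}/\log(1/a)$, so $\lambda^{(m)}\le C/\log(1/a)$.

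If $d<2m$, the ball of radius $\psi^{1/d}$ already gives the upper bound. Since $\lambda_\sigma\le\lambda^{(1)}$, parts (a) and (b) are proved.

### 5.4. The Heisenberg lower bound

Put $n=2N+1$. Let $\mathsf d$ be the left-invariant Carnot–Carathéodory distance, with balls $\mathcal B(x,s)$ and $\mathcal B_s=\mathcal B(0,s)$. Let $u_{x,s}$ be the mean of $u$ over $\mathcal B(x,s)$. We use three standard facts.

- $|\mathcal B(x,s)|=cs^{n+1}$ and $\mathsf d(p,p\circ(z,0))=|z|$.
- On bounded sets, Euclidean distance is at most $C\mathsf d$.
- Jerison's Poincaré inequality [Je] holds: $\int_{\mathcal B(x,s)}|u-u_{x,s}|^2\le Cs^2\int_{\mathcal B(x,s)}|Zu|^2$.

Assume $\tilde\Psi_1\le1-\varepsilon$. We claim that every $u\in C_c^1(\Omega)$ with $u_{0,1}=1$ satisfies
$$E:=\int_{\mathcal B_5}|Zu|^2\ge c\,\varepsilon^{(n-2)/n}.\tag{5.2}$$
By homogeneity and Poincaré's inequality, (5.2) implies
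$$\varepsilon^{(n-2)/n}\int_{\mathcal B_1}u^2\le C\int_{\mathcal B_5}|Zu|^2\qquad\text{for all }u\in C_c^1(\Omega).$$
The hypothesis is left invariant, so this holds for balls with any centre. Integrating over the centre gives the lower bound in (c).

We now prove (5.2). First, $E>0$, since otherwise $\mathcal B_5\subset\Omega$. We will fix a small constant $\delta$ and then a large constant $A$, both depending only on $N$. Define $a$ by $a^{n-2}=AE$. By Poincaré's inequality, $|\mathcal B_1\setminus\Omega|\le CE$. We may assume that $E$ is so small that $a\le1$ and $|\mathcal B_1\setminus\Omega|\le|\mathcal B_1|/4$, since otherwise (5.2) is immediate.

Call $x\in\mathcal B_2$ *bad* if
$$\int_{\mathcal B(x,s)}|Zu|^2>\delta a^{n-2}s\quad\text{for some }s\in[a,3],$$
and *good* otherwise.

*Step 1: few good points lie outside $\Omega$.* If $x$ is good and $a\le s\le3$, then the mean of $|u-u_{x,s}|^2$ over $\mathcal B(x,s)$ is at most $C\delta(a/s)^{n-2}$. Telescope over dyadic radii, using $n>2$ and $\mathcal B_1\subset\mathcal B(x,3)$. This gives $|u_{x,a}-1|\le C\sqrt\delta$. Fix $\delta$ so that this is at most $1/2$.

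For $q\in\mathcal B_a$, integrate along a horizontal curve from $0$ to $q$ of length less than $a$. By the right invariance of the measure,
$$\int_{\mathcal B_2}|u(x\circ q)-u(x)|^2dx\le a^2E.$$
Let $T$ be the set of good points outside $\Omega$. Since $u=0$ on $T$, averaging over $q$ gives
$$|T|\le4\int_{\mathcal B_2}|u(x)-u_{x,a}|^2dx\le4a^2E.\tag{5.3}$$

*Step 2: most horizontal discs contain no bad point.* By Vitali's covering lemma, the bad set is covered by balls $\mathcal B(x_i,5s_i)$ with $x_i\in\mathcal B_2$, $s_i\le3$ and
$$\sum_is_i\le\frac E{\delta a^{n-2}}=\frac1{\delta A}.$$
Suppose that $p\in\mathcal B_1$, $|z|<1$ and $y=p\circ(z,0)\in\mathcal B(x_i,5s_i)$. Then $p=y\circ(-z,0)$ lies within Euclidean distance $Cs_i$ of the affine hyperplane $x_i\circ(\mathbb R^{2N}\times\{0\})$. Such points $p$ form a set of measure at most $Cs_i$. Fix $A$ so that these measures sum to at most $|\mathcal B_1|/4$.

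*Step 3: conclusion.* By Step 2, there is a set $W\subset\mathcal B_1\cap\Omega$ with $|W|\ge|\mathcal B_1|/2$ such that $p\circ(z,0)$ is good whenever $p\in W$ and $|z|<1$. For each $p\in W$, a fraction at least $\varepsilon$ of these points lies outside $\Omega$, and hence in $T$. By Fubini's theorem, right invariance and (5.3),
$$\varepsilon|W|\le|T|\le4a^2E=CE^{n/(n-2)}.$$
This is (5.2).

### 5.5. The Heisenberg upper bound

We remove thin tubes around horizontal segments. For small $a>0$ let
$$T_a=\{(se_1,0)\circ(y,\tau):|s|\le1,\ y\perp e_1,\ |y|\le a,\ |\tau|\le a^2\}.$$
This compact set is covered by $C/a$ balls $\mathcal B(\cdot,Ca)$. So its $2a$-neighbourhood with respect to $\mathsf d$ has volume at most $Ca^n$.

Let $p=(z,t)$ and $z'=se_1+y-z$, with $s$ and $y$ as in the definition of $T_a$. Then $p\circ(z',0)\in T_a$ if and only if
$$\Big|t+\tfrac12z\cdot Jy+\tfrac s2\,(z\cdot Je_1-e_1\cdot Jy)\Big|\le a^2.$$
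At $p_0=(2Je_1,0)$ and $y=0$, the expression inside the absolute value equals $s$. So there is $\delta_0>0$ with the following property. If $p\in\mathcal B(p_0,\delta_0)$ and $|y|\le a\le\delta_0$, then the condition holds on an interval of $s\in[-1,1]$ of length at least $a^2$, and $|z'|<4$ there. Hence
$$|\{z':|z'|<4,\ p\circ(z',0)\in T_a\}|\ge ca^{2N-1}a^2=ca^n.$$

Let $\{q_i\}$ be a maximal $\delta_0$-separated subset of $\mathbb H^N$, and put
$$\Omega=\mathbb H^N\setminus\bigcup_iq_i\circ p_0^{-1}\circ T_a.$$
The $i$-th tube lies in $\mathcal B(q_i,C)$, so the union is locally finite and $\Omega$ is open. The balls $\mathcal B(q_i,\delta_0)$ cover $\mathbb H^N$, so $\tilde\Psi_4\le1-c_1a^n$.

For large $R$ consider
$$u=\min\{1,(\mathsf d(\cdot,\Omega^c)/a-1)_+\}\cdot\min\{1,(2-\mathsf d(\cdot,0)/R)_+\}.$$
A $\mathsf d$-Lipschitz function has horizontal gradient bounded by its Lipschitz constant, and it belongs to the form domain if its support is compact in $\Omega$ [GN]. At most $CR^{n+1}$ tube neighbourhoods meet $\mathcal B_{2R}$. So for small $a$ the Rayleigh quotient of $u$ is at most $C(a^{n-2}+R^{-2})$.

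Letting $R\to\infty$ gives $\lambda^H(\Omega)\le Ca^{n-2}$. Choose $a$ with $c_1a^n=\varepsilon$, and apply the group dilation by $1/4$. This gives $F^H(1-\varepsilon)\le C\varepsilon^{(n-2)/n}$ and completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

*Upper bound.* Remove the closed discs of radius $a=\sqrt\varepsilon$ centred on a triangular lattice with covering radius $1-a$. Then $\Psi_1\le1-\varepsilon$, and the area of a cell tends to $3\sqrt3/2$.

In the cell centred at $0$, use the trial function $\min\{1,\log(|x|/a)/\log(1/2a)\}$. Its energy is $(4\pi+o(1))/\log(1/\varepsilon)$, and it tends to $1$ boundedly away from the origin. As in §5.3, this gives the upper bound.

*Lower bound.* Let $\mathcal N(t)$ be the least number of closed unit discs that cover a square of side $t$. Kershner [Ke] proved that $\mathcal N(t)/t^2\to2/(3\sqrt3)$ as $t\to\infty$.

Fix a square $Q$ of side $R>4$. Let $\varepsilon_k\to0$ and $T_k=\log(1/\varepsilon_k)$. Let $\Omega_k$ satisfy $\Psi_1\le1-\varepsilon_k$, and let $0\le u_k\in H_0^1(\Omega_k)$ satisfy $\int_Qu_k^2=|Q|$. We show that
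$$\liminf_kT_k\int_Q|\nabla u_k|^2\ge4\pi\,\mathcal N(R-4).\tag{6.1}$$
The sequences are arbitrary, so (6.1) is uniform over domains, functions and positions of $Q$. Summing over a tiling and letting $R\to\infty$ then proves the theorem.

Passing to a subsequence, we may assume that the lower limit is a finite limit, and that $T_k|\nabla u_k|^2dx$ converges weakly to a measure $\mathfrak m$ on $\overline Q$. Poincaré's inequality gives $\|u_k-1\|_{H^1(Q)}^2=O(1/T_k)$. In particular $|Q\setminus\Omega_k|\to0$.

Let $x$ lie in the concentric square of side $R-4$, and choose $x_k\in\Omega_k$ with $x_k\to x$. The sets $Y_k=B_1(x_k)\setminus\Omega_k$ have area at least $\pi\varepsilon_k$. Along a subsequence, normalized area measure on $Y_k$ converges to a probability measure on $\overline{B_1(x)}$. Let $y$ be a point of its support.

Fix $0<\delta<1/2$. Then $|Y_k\cap B_\delta(y)|\ge c\varepsilon_k$ for large $k$, with $c>0$ independent of $k$. Take $\zeta\in C_c^\infty(B_{2\delta}(y))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_\delta(y)$. The function $f_k=\zeta\,(1-\delta-u_k)_+$ equals $1-\delta$ on a set of area at least $c\varepsilon_k$. Schwarz symmetrization gives
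$$\int|\nabla f_k|^2\ge\frac{4\pi(1-\delta)^2}{\log\big(|B_{2\delta}|/(c\varepsilon_k)\big)}.$$
The contribution of $\nabla\zeta$ is negligible, because
$$\int|\nabla\zeta|^2(1-\delta-u_k)_+^2\le C_\delta\|u_k-1\|_{L^4(Q)}^4=O(T_k^{-2}).$$
Hence $\mathfrak m(\overline{B_{2\delta}(y)})\ge4\pi(1-\delta)^2$. Letting $\delta\to0$ gives $\mathfrak m(\{y\})\ge4\pi$.

So the closed unit discs centred at the atoms of $\mathfrak m$ of mass at least $4\pi$ cover the square of side $R-4$. There are therefore at least $\mathcal N(R-4)$ such atoms, and (6.1) follows. ∎
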